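\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\title[A sharp lower bound for $F$-signature]{A sharp lower bound for $F$-signature under reduction modulo $p$ in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\epsilon{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\bc}{\mathfrak{c}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\mult}{\mathrm{e}}
\newcommand{\ehk}{\mathrm{e}_{\mathrm{HK}}}
\newcommand{\nvol}{\widehat{\operatorname{vol}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\fpt}{fpt}
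\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Fvol}{Fvol}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{setting}[thm]{Situation}

\begin{document}

\begin{abstract}
Zhuang conjectured that the $F$-signatures of the mod $p$ reductions of a $d$-dimensional complex klt singularity are asymptotically at least its normalized volume divided by $d^d$.
We prove this conjecture for klt pairs of dimension three.
More precisely, the lower and upper limits of the $F$-signatures lie between $\widehat{\mathrm{vol}}/27$ and $\widehat{\mathrm{vol}}/24$, and both constants are optimal.
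In higher dimensions we obtain a weaker bound of the same shape.
The inequalities are proved in each fixed characteristic for the $F$-volume, and pass to characteristic zero by a theorem of Trung and Truong.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The $F$-signature measures how large a part of the Frobenius pushforward of a local ring is free.
If $R$ is an $F$-finite local domain of characteristic $p>0$ and $a_e$ is the maximal rank of a free summand of $F^e_*R$, then
\[
s(R)=\lim_{e\to\infty}\frac{a_e}{\operatorname{rank}F^e_*R}.
\]
The limit exists by Tucker \cite{Tuc12}, and by Aberbach--Leuschke \cite{AL03} it is positive exactly when $R$ is strongly $F$-regular.
This paper concerns the size of this number for the reductions modulo $p$ of a complex klt singularity.

To fix ideas, let $R$ be the local ring at the origin of a complex affine variety defined by polynomials with integer coefficients, and let $R \bmod p$ be obtained by reducing these polynomials.
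Put
\[
s(R)=\liminf_{p\to\infty}s(R \bmod p),\qquad s^+(R)=\limsup_{p\to\infty}s(R \bmod p).
\]
General coefficients and boundary divisors are treated in Definition \ref{def:char0}.
Carvajal-Rojas, Schwede and Tucker \cite[Question 5.9]{CRST18} asked whether $s(R)>0$ for klt singularities.
Takagi and Yamaguchi \cite[Theorem 1.3]{TY25} showed that $s(R)>0$ whenever $R$ is a pure local subring of a local ring $S$ of klt type with $s(S)>0$, which covers reductive quotient singularities.
Liu and Pande \cite{LP26} treated three-dimensional klt singularities that are not weakly exceptional.
Ajit--Apsley \cite{AA26} and Luo--Polstra \cite{LuoP26} then proved positivity for all singularities of klt type.

What remains is to find the correct lower bound.
It is expected to be given by Li's normalized volume $\nvol$ (see Definition \ref{def:nvol}).

\begin{conj}[{\cite[Conjecture 6.15]{Zhu23}}]\label{conj:Z}
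If $R$ is the local ring of a $d$-dimensional complex klt singularity, then $s(R)\ge \nvol(R)/d^d$.
\end{conj}

Equality holds for finite quotient singularities, and hence for all klt surface singularities.
The first nontrivial case is therefore $d=3$.

The closest earlier work is that of Li--Liu--Xu and Trung--Truong.
Li, Liu and Xu \cite[Definition 6.17 and Theorem 6.18]{LLX20} compared the $F$-signature with the \textit{$F$-volume} $\Fvol$, a characteristic $p$ version of the normalized volume.
Trung and Truong \cite{TT26} proved that the $F$-volumes of the reductions converge to the normalized volume.
They deduced in \cite[Corollary B]{TT26} that
\begin{equation}\label{eq:TT}
\frac{\nvol(R,\Delta)}{d!\,d^d}\le s(R,\Delta)\le s^+(R,\Delta)\le\frac{\nvol(R,\Delta)}{d!}
\end{equation}
for every klt pair.
For $d=3$ the two denominators are $162$ and $6$.

Our main result replaces these two numbers by the best possible ones.
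Set
\[
C_d:=\max\Bigl\{d^d,\ \frac{d!}{2}(d-1)^d\Bigr\},
\]
so that $C_2=4$, $C_3=27$, $C_4=972$, and $C_d<d!\,d^d/5$ for all $d\ge3$.

\begin{thm}[Theorem \ref{thm:char0}]\label{intro:main}
Let $x$ be a closed point of a complex klt pair $(X,\Delta)$ of dimension $d\ge2$, and let $R=\sO_{X,x}$. Then
\[
\frac{\nvol(R,\Delta)}{C_d}\le s(R,\Delta)\le s^+(R,\Delta)\le\frac{\nvol(R,\Delta)}{2^{d-1}d!}.
\]
In particular, Conjecture \ref{conj:Z} holds in dimension three, where
\[
\frac{\nvol(R,\Delta)}{27}\le s(R,\Delta)\le s^+(R,\Delta)\le\frac{\nvol(R,\Delta)}{24}.
\]
\end{thm}

The constant $27$ is attained by quotient singularities, and $24$ by the ordinary double point (Example \ref{eg:sharp}).
For $d\ge4$, Theorem \ref{intro:main} improves \eqref{eq:TT} but does not prove Conjecture \ref{conj:Z}.

For pure subrings, we obtain the following quantitative form of the theorem of Takagi and Yamaguchi.

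\begin{cor}[Corollary \ref{cor:pure}]
Let $R\to S$ be a pure local $\C$-algebra homomorphism of normal local rings essentially of finite type over $\C$, where $R$ has residue field $\C$ and dimension $d\ge2$.
If $\Spec S$ is of klt type, then
\[
s(R)\ge\frac1{C_d}\sup_\Delta\nvol(R,\Delta)>0,
\]
where $\Delta$ runs through the boundaries for which $(\Spec R,\Delta)$ is klt.
The constant is optimal for $d\le3$.
\end{cor}

Theorem \ref{intro:main} follows from the convergence theorem of Trung and Truong, together with the next result.
The latter holds in every characteristic, and its proof does not use \cite{TT26}.

\begin{thm}[Theorem \ref{thm:charp}]\label{intro:charp}
Let $(R,\Delta)$ be a strongly $F$-regular local pair of dimension $d\ge2$ such that $K_R+\Delta$ is $\Q$-Cartier. Then
\[
2^{d-1}d!\,s(R,\Delta)\le\Fvol(R,\Delta)\le C_d\,s(R,\Delta).
\]
\end{thm}

For $d=2$ this is an equality; according to \cite{TT26}, work on the comparison in dimension two has been announced by Liu and Pande.
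The first inequality is the easier one. It is a local version of Pande's bound \cite{Pan23} for the $F$-signature of a Fano variety, and rests on the same duality.

Let us outline the proof of the second inequality.
We replace the pair by a class $\eta=[u/f_1\cdots f_d]$ in $H^d_\m(R)$.
The $F$-signature becomes the growth rate $\lambda(\eta)$ of the length of $R\cdot F^e\eta$.
The $F$-volume is bounded by an infimum $v(\eta)$ of multiplicities of ideals whose ordinary powers annihilate the classes $F^e\eta$.
Write $J=(f_1,\dots,f_d)$.
The constant $d!\,d^d$ in \eqref{eq:TT} is a product of two losses: $d!$ comes from Lech's inequality \cite{Lec60}, and $d^d$ from the containment $J^{dq}\subseteq J^{[q]}$.
We improve each of them.

The first ingredient is that Lech's constant can be halved for the annihilators of the classes $F^e\eta$ (Proposition \ref{prop:lech}).
For a suitable $J$ and up to a small error, the module $R\cdot F^e\eta$ has $R/J^q$ as a quotient and the Matlis dual of $R/J^q$ as a submodule.
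A count of monomials shows that these two pieces hardly overlap.

The second ingredient is a deformation (Proposition \ref{prop:deform}).
We replace $f_i$ by $f_i+ta_iu$ for general $a_i$.
The scheme defined by $J$ then breaks into a part at the origin and a complete intersection of some length $\delta$ away from it.
This lowers $\lambda$ by exactly $\delta$, and lowers $v$ by at most $d^d\delta$, which is the ratio predicted by Conjecture \ref{conj:Z}.
At the origin, $u$ has become integral over the parameters, so $d^d$ can be replaced by $(d-1)^d$.
Thus either a definite proportion of $\lambda$ is removed at the conjectured ratio, or we get the constant $\frac{d!}{2}(d-1)^d$ up to a small error.
When $d=3$, this constant is $24<27$.

The deformation is a double link in the sense of Peskine--Szpiro \cite{PS74}.
It was suggested by the classical fact that Gorenstein ideals of height three in a regular local ring can be linked in finitely many steps to a complete intersection (see \cite{Wat73}), and can be smoothed.
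We do not use this structure theory, since our rings are singular.

\section{Preliminaries}

All rings are Noetherian.
We write $\ell$ for length, and $\mult(I)$ and $\ehk(I)$ for the Hilbert--Samuel and Hilbert--Kunz multiplicities of an ideal $I$.
In characteristic $p$, the letters $q,q',q_0$ stand for $p^e,p^{e'},p^{e_0}$.
For reductions and integral closure we refer to \cite{HS06}.

\subsection{\texorpdfstring{$F$-signature and $F$-volume}{F-signature and F-volume}}

Let $(R,\m)$ be an $F$-finite normal local domain of dimension $d$, and let $\Delta$ be an effective $\Q$-Weil divisor on $\Spec R$.
For $e\ge1$, let $I_e^\Delta$ be the ideal of those $r\in R$ for which the $R$-linear map
\[
R\to F^e_*R(\lceil(q-1)\Delta\rceil);\quad 1\mapsto F^e_*r
\]
does not split.
The pair $(R,\Delta)$ is \textit{strongly $F$-regular} if $\bigcap_eI_e^\Delta=0$.
In this case $R$ is Cohen--Macaulay.

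\begin{defn}[\cite{BST12}, \cite{LLX20}, \cite{TT26}]
Suppose that $(R,\Delta)$ is strongly $F$-regular.
\begin{enumerate}[label=(\roman*)]
\item The \textit{$F$-signature} is $s(R,\Delta)=\lim_{e\to\infty}\ell(R/I_e^\Delta)/q^d$.
\item The \textit{$F$-pure threshold} of an $\m$-primary ideal $\ba$ is
\[
\fpt_\Delta(\ba)=\sup\{n/(q-1)\mid e\ge1,\ \ba^n\not\subseteq I_e^\Delta\}.
\]
\item The \textit{$F$-volume} is $\Fvol(R,\Delta)=\inf_\ba\fpt_\Delta(\ba)^d\,\mult(\ba)$, where $\ba$ runs through the $\m$-primary ideals.
\end{enumerate}
\end{defn}

The limit in (i) exists by \cite[Theorem 3.11]{BST12}.
The formula in (ii) agrees with the usual definition; see \cite[(2.2)]{TT26}.

\begin{rem}\label{rem:fpt}
Let $c>0$ be a real number.
\begin{enumerate}[label=(\arabic*)]
\item If $c>\fpt_\Delta(\ba)$, then $\ba^{\lceil cq\rceil}\subseteq I_e^\Delta$ for all $e\ge1$.
\item If $\ba^{\lceil cq\rceil}\subseteq I_e^\Delta$ for all large $e$, then $\fpt_\Delta(\ba)\le c$.
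Indeed, suppose that $\ba^n\not\subseteq I_e^\Delta$.
Composing a splitting with itself gives $\ba^{n(q^j-1)/(q-1)}\not\subseteq I_{je}^\Delta$ for all $j\ge1$, and letting $j\to\infty$ gives $n/(q-1)\le c$.
\end{enumerate}
\end{rem}

\subsection{\texorpdfstring{Normalized volume and reduction modulo $p$}{Normalized volume and reduction modulo p}}\label{sec:reduction}

Let $x$ be a closed point of a $d$-dimensional complex klt pair $(X,\Delta)$, where $\Delta$ is an effective $\Q$-Weil divisor, and let $(R,\m)=\sO_{X,x}$.

\begin{defn}[\cite{Li18}, {\cite[Theorem 27]{Liu18}}]\label{def:nvol}
The \textit{normalized volume} is the positive real number
\[
\nvol(R,\Delta)=\inf_\ba\lct_{X,\Delta}(\ba)^d\,\mult(\ba),
\]
where $\ba$ runs through the $\m$-primary ideals.
\end{defn}

Fix a model of $x\in(X,\Delta)$ over a finitely generated $\Z$-subalgebra $A\subseteq\C$, including a local equation of a Cartier multiple of $K_X+\Delta$.
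For a general closed point $\mu\in\Spec A$, let $(R_{\bar\mu},\Delta_{\bar\mu})$ be the local pair at the reduction of $x$ on the geometric fiber over $\mu$.
It is normal of dimension $d$, and $K_{R_{\bar\mu}}+\Delta_{\bar\mu}$ is $\Q$-Cartier.

\begin{defn}\label{def:char0}
We set
\[
s(R,\Delta)=\sup_U\inf_{\mu\in U}s(R_{\bar\mu},\Delta_{\bar\mu}),\qquad
s^+(R,\Delta)=\inf_U\sup_{\mu\in U}s(R_{\bar\mu},\Delta_{\bar\mu}),
\]
where $U$ runs through the sufficiently small dense open subsets of $\Spec A$, and $\mu$ through the closed points of $U$.
Omitting the boundary defines $s(R)$ and $s^+(R)$, whether or not $K_X$ is $\Q$-Cartier.
\end{defn}

Passing to geometric fibers does not change the $F$-signature of a ring \cite[Theorem 5.6]{Yao06}, so $s(R)$ is the invariant of \cite[Definition 4.1]{TY25}.
All our estimates hold for every choice of model.

\begin{thm}[{Trung--Truong \cite[Theorem A]{TT26}}]\label{thm:TT}
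There is a dense open subset $U\subseteq\Spec A$ with the following properties.
The pair $(R_{\bar\mu},\Delta_{\bar\mu})$ is strongly $F$-regular for every closed point $\mu\in U$.
Moreover, for every $\epsilon>0$ there is $p_0$ such that
\[
|\Fvol(R_{\bar\mu},\Delta_{\bar\mu})-\nvol(R,\Delta)|<\epsilon
\]
for every closed point $\mu\in U$ of residue characteristic greater than $p_0$.
\end{thm}

\subsection{Length estimates}

From here until the end of Section \ref{sec:classes}, we work in the following setting.

\begin{setting}\label{setting}
Let $(R,\m,k)$ be an $F$-finite Cohen--Macaulay local domain of characteristic $p>0$ and dimension $d\ge2$.
Let $\omega$ be a canonical module of $R$, which exists because $R$ is $F$-finite.
It is a maximal Cohen--Macaulay module of rank one, and its completion is the Matlis dual $H^d_\m(R)^\vee$.
\end{setting}

Let $\bc$ be an $\m$-primary ideal.
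If $\bc$ has $n$ generators, then $\bc^{nq}\subseteq\bc^{[q]}$.
Hence every finitely generated torsion module $M$ satisfies
\begin{equation}\label{eq:torsion}
\ell(M/\bc^{[q]}M)=O(q^{d-1}).
\end{equation}
The next lemma is a standard consequence. The argument is that of \cite[Section 3]{Tuc12}.

\begin{lem}\label{lem:uniform}
There is a constant $C$, depending only on $R$ and $\bc$, such that the following hold for all $e\ge0$ and all ideals $I$ with $\bc^{[q]}\subseteq I\subseteq\m$.
\begin{enumerate}[label=$(\arabic*)$]
\item $\mult(I)\le d!\,\ell(R/I)+Cq^{d-1}$.
\item $|\ell(\omega/I\omega)-\ell(R/I)|\le Cq^{d-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The module $F_*R$ has rank $r=p^d[k:k^p]$, so there is a map $R^r\to F_*R$ with torsion cokernel.
Tensoring with $R/I$ and using \eqref{eq:torsion}, we get
\[
\ell(R/I^{[p]})\le p^d\ell(R/I)+C'q^{d-1}
\]
with $C'$ independent of $e$ and $I$.
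Applying this to $I,I^{[p]},I^{[p^2]},\dots$ gives
\[
\ehk(I)\le\ell(R/I)+C'q^{d-1}\sum_{i\ge0}p^{-d-i}.
\]
Finally, $\mult(I)\le d!\,\ehk(I)$ because $I^{[q']}\subseteq I^{q'}$ for all $q'$.

(2) There are maps $R\to\omega$ and $\omega\to R$ with torsion cokernels.
Tensor them with $R/I$ and use \eqref{eq:torsion}.
\end{proof}

\section{Volumes of local cohomology classes}\label{sec:classes}

In this section we attach a length and a volume to each class in $H^d_\m(R)$, and we compare them.
It is important to allow arbitrary classes, because the deformation in Section \ref{sec:deform} need not preserve the classes that come from strongly $F$-regular pairs.

\subsection{Definition and first properties}

Let $J=(f_1,\dots,f_d)$ be a \textit{parameter ideal}, that is, an ideal generated by a system of parameters.
Since $R$ is Cohen--Macaulay, the map $u\mapsto[u/f_1\cdots f_d]$ identifies $R/J$ with the annihilator of $J$ in $H^d_\m(R)$.
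Frobenius sends $\eta=[u/f_1\cdots f_d]$ to $F^e\eta=[u^q/f_1^q\cdots f_d^q]$. Therefore
\begin{equation}\label{eq:ann}
\Ann F^e\eta=(J^{[q]}:u^q),\qquad R\cdot F^e\eta\cong(J,u)^{[q]}/J^{[q]}.
\end{equation}

\begin{defn}
An $\m$-primary ideal $\ba$ \textit{strongly annihilates} a class $\xi\in H^d_\m(R)$ if $\ba^{q'}F^{e'}\xi=0$ for all $e'\ge0$. Here $\ba^{q'}$ is the ordinary power.
For $\eta\in H^d_\m(R)$ we define
\begin{align*}
\lambda(\eta)&=\lim_{e\to\infty}\ell(R\cdot F^e\eta)/q^d,\\
\rho(\eta)&=\inf\{\mult(J)/q^d\mid e\ge0,\ J\text{ is a parameter ideal with }JF^e\eta=0\},\\
v(\eta)&=\inf\{\mult(\ba)/q^d\mid e\ge0,\ \ba\text{ strongly annihilates }F^e\eta\}.
\end{align*}
We call $v(\eta)$ the \textit{volume} of $\eta$.
\end{defn}

By \eqref{eq:ann}, the first limit exists, and for $\eta=[u/f_1\cdots f_d]$ we have
\begin{equation}\label{eq:lambda}
\lambda(\eta)=\mult(J)-\ehk((J,u)),
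\end{equation}
where the last term is zero if $u$ is a unit.
Thus $\lambda(\eta)$ is a relative Hilbert--Kunz multiplicity, as studied in \cite{WY04} and \cite{HY22}.

\begin{lem}\label{lem:basic}
Let $\eta\in H^d_\m(R)$.
\begin{enumerate}[label=$(\arabic*)$]
\item Replacing $\eta$ by $F\eta$ multiplies each of $\lambda$, $\rho$ and $v$ by $p^d$.
\item $v(\eta)\le d^d\rho(\eta)$.
\item If $\eta=[u/f_1\cdots f_d]$ and $u$ is integral over $J=(f_1,\dots,f_d)$, then
\[
v(\eta)\le(d-1)^d\,\mult(J).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is clear for $\lambda$.
For $\rho$ and $v$, we must check that the infima are unchanged if we require $e\ge1$.
If a parameter ideal $J$ annihilates $\eta$, then $J^{[p]}$ annihilates $F\eta$.
If $\ba$ strongly annihilates $\eta$, then $\ba^p$ strongly annihilates $F\eta$.
In both cases the multiplicity is multiplied by $p^d$.

(2) Suppose that a parameter ideal $J$ annihilates $F^e\eta$.
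Since $J^{dq'}\subseteq J^{[q']}$ for all $q'$, the ideal $J^d$ strongly annihilates $F^e\eta$.

(3) An equation of integral dependence gives an integer $n\ge0$ such that $u^m\in J^{m-n}$ for all $m\ge n$.
Fix $q\ge n$ and put $\ba=J^{(d-1)q+n}$.
For every $q'$ we have
\[
\ba^{q'}u^{qq'}\subseteq J^{dqq'}\subseteq J^{[qq']},
\]
so $\ba$ strongly annihilates $F^e\eta$.
Hence $v(\eta)\le(d-1+n/q)^d\,\mult(J)$, and we let $q\to\infty$.
\end{proof}

\subsection{A Lech type inequality}

When $k$ is infinite, Lemma \ref{lem:uniform} (1) gives $\rho(\eta)\le d!\,\lambda(\eta)$.
We gain a factor of two by means of a quantity that distinguishes $R/J^q$ from its Matlis dual.
Given a parameter ideal $J=(f_1,\dots,f_d)$, an integer $j\ge1$ and a module $M$ of finite length, put
\[
\partial_j(M)=\ell(J^jM/f_1^jM).
\]

\begin{lem}\label{lem:defect}
Let $1\le j\le q$.
\begin{enumerate}[label=$(\arabic*)$]
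\item If $M'\subseteq M$ are modules of finite length, then
\[
\partial_j(M/M')\le\partial_j(M)\le\partial_j(M/M')+\ell(M').
\]
\item Let $N_0$ be the annihilator of $J^q$ in $H^d_\m(R)$.
Then $\ell(N_0)=\ell(R/J^q)$, and every submodule $N\subseteq N_0$ satisfies $\partial_j(N)\le\ell(N_0/N)$.
\item Every submodule $M\subseteq R/J^q$ satisfies
\[
\ell(M)\le\frac qj\,\partial_j(M)+\ell(J^{q-j}/J^q).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The natural map $J^jM/f_1^jM\to J^j(M/M')/f_1^j(M/M')$ is surjective, and its kernel is contained in $(f_1^jM+M')/f_1^jM$.

(2) The module $N_0$ is the Matlis dual of $\omega/J^q\omega$.
Since $f_1,\dots,f_d$ is a regular sequence on $\omega$, the associated graded module of $\omega$ with respect to $J$ is $(\omega/J\omega)[X_1,\dots,X_d]$, and similarly for $R$.
As $\ell(\omega/J\omega)=\mult(J)=\ell(R/J)$, we get
\[
\ell(N_0)=\mult(J)\binom{q+d-1}{d}=\ell(R/J^q).
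\]
We also see that $f_1^j$ and $J^j$ have the same annihilator in $\omega/J^q\omega$, namely $J^{q-j}\omega/J^q\omega$.
By duality, $J^jN_0=f_1^jN_0$.
Hence $J^jN/f_1^jN$ is a submodule of $f_1^jN_0/f_1^jN$, which is a quotient of $N_0/N$.

(3) Choose a coefficient field $k\subseteq\widehat R$.
Then $\widehat R$ is a finite free module over $k[[f_1,\dots,f_d]]$, say with basis $\{b_i\}$.
The elements $f^\alpha b_i$ with $\alpha\in\Z_{\ge0}^d$ and $|\alpha|<q$ form a $k$-basis of $R/J^q$.
Order the indices $(\alpha,i)$ first by $|\alpha|$ and then lexicographically.
The \textit{initial index} of a nonzero element is the smallest index that occurs in it.
The dimension of a subspace equals the number of initial indices of its nonzero elements.

Let $U$ be the set of initial indices $(\alpha,i)$ of elements of $M$ such that $|\alpha|<q-j$.
The kernel of $f_1^j$ on $R/J^q$ is $J^{q-j}/J^q$, and its nonzero elements are those whose initial index has $|\alpha|\ge q-j$.
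Therefore
\[
\ell(f_1^jM)=|U|\quad\text{and}\quad\ell(M)\le|U|+\ell(J^{q-j}/J^q).
\]
If $(\alpha,i)\in U$ and $0\le b\le j$, then multiplication by $f_1^bf_2^{j-b}$ shows that
\[
(\alpha+(b,j-b,0,\dots,0),\,i)
\]
is the initial index of an element of $J^jM$.

Divide $U$ into classes according to the value of $(|\alpha|,\alpha_3,\dots,\alpha_d,i)$.
The members of a class are distinguished by $\alpha_1$, so a class has at most $q$ members.
Adding $\{0,\dots,j\}$ to a set of $n\ge1$ integers gives at least $n+j$ integers.
Thus a class with $n$ members produces at least $n+j\ge(1+j/q)n$ indices, and different classes produce disjoint sets of indices.
It follows that $\ell(J^jM)\ge(1+j/q)|U|$, that is, $|U|\le(q/j)\,\partial_j(M)$.
\end{proof}

\begin{prop}\label{prop:lech}
If $k$ is infinite, then $\rho(\eta)\le\frac{d!}{2}\lambda(\eta)$ for every $\eta\in H^d_\m(R)$.
\end{prop}

\begin{proof}
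We may assume that $\rho(\eta)>0$. In particular, $F^e\eta\ne0$ for all $e$.
Fix $0<\epsilon<2/(d+4)$. It suffices to prove that
\begin{equation}\label{eq:goal}
d!\,\lambda(\eta)\ge(2-(d+4)\epsilon)\,\rho(\eta).
\end{equation}
By Lemma \ref{lem:basic} (1), we may replace $\eta$ by a Frobenius iterate.
We can thus assume that $\eta$ is annihilated by a parameter ideal $J$ with
\[
(1-\epsilon^2)\,\mult(J)\le\rho(\eta)\le\mult(J).
\]
We now let $e\to\infty$, and put
\[
W=R\cdot F^e\eta,\quad I=\Ann F^e\eta,\quad j=\lceil\epsilon q\rceil,\quad
L=\ell(R/J^q)=\frac{\mult(J)}{d!}q^d+o(q^d).
\]

We first show that the quotient $W/J^qW\cong R/(I+J^q)$ has length close to $L$.
A minimal reduction of $I$ is a parameter ideal annihilating $F^e\eta$, so $\mult(I)\ge q^d\rho(\eta)$.
The ideal $J^q$ is integral over $J^{[q]}\subseteq I$, so $\mult(I+J^q)=\mult(I)$.
Lemma \ref{lem:uniform} (1) with $\bc=J$ now gives
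\begin{equation}\label{eq:top}
\ell(W/J^qW)\ge(1-\epsilon^2)L-o(q^d).
\end{equation}

Next we show the same for the submodule $N=(0:_WJ^q)$.
Since $W\subseteq H^d_\m(R)$ and $IW=0$, there is a surjection $\omega/I\omega\to W^\vee$.
Its kernel has length $\ell(\omega/I\omega)-\ell(R/I)$, which is $o(q^d)$ by Lemma \ref{lem:uniform} (2).
Since $N^\vee=W^\vee/J^qW^\vee$, the same lemma and \eqref{eq:top} give
\begin{equation}\label{eq:bottom}
\ell(N)\ge\ell(\omega/(I+J^q)\omega)-o(q^d)\ge(1-\epsilon^2)L-o(q^d).
\end{equation}

Finally, we show that the image $\overline N$ of $N$ in $W/J^qW$ is small.
Let $Z$ be the kernel of the surjection $R/J^q\to W/J^qW$, and let $M\subseteq R/J^q$ be the preimage of $\overline N$, so that $M/Z\cong\overline N$.
By Lemma \ref{lem:defect} (1) and (2), together with \eqref{eq:top} and \eqref{eq:bottom},
\[
\partial_j(M)\le\partial_j(\overline N)+\ell(Z)\le\partial_j(N)+\ell(Z)\le(L-\ell(N))+\ell(Z)\le2\epsilon^2L+o(q^d).
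\]
Moreover,
\[
\ell(J^{q-j}/J^q)=(1-(1-\epsilon)^d)L+o(q^d)\le d\epsilon L+o(q^d).
\]
Hence Lemma \ref{lem:defect} (3) yields $\ell(\overline N)\le\ell(M)\le(d+2)\epsilon L+o(q^d)$.

The module $J^qW$ contains $N\cap J^qW$, which has length $\ell(N)-\ell(\overline N)$.
Therefore
\[
\ell(W)\ge\ell(W/J^qW)+\ell(N)-\ell(\overline N)\ge(2-(d+4)\epsilon)L-o(q^d).
\]
Dividing by $q^d/d!$ and using $\mult(J)\ge\rho(\eta)$, we obtain \eqref{eq:goal}.
\end{proof}

\subsection{Deforming the parameters}\label{sec:deform}

Let $R'=R[t]_{\m R[t]}$, with maximal ideal $\m'=\m R'$.
This ring is flat over $R$, has residue field $k(t)$, and is again as in Situation \ref{setting}, with the same dimension $d$.

\begin{prop}\label{prop:deform}
Let $\eta=[u/f_1\cdots f_d]\in H^d_\m(R)$ and $J=(f_1,\dots,f_d)$.
Take $h_1,\dots,h_d\in uR\cap\m$ and put $f_i'=f_i+th_i$.
Then $J'=(f_1',\dots,f_d')R'$ is a parameter ideal of $R'$, and $\delta:=\mult(J)-\mult(J')$ is nonnegative.
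The class $\eta'=[u/f_1'\cdots f_d']\in H^d_{\m'}(R')$ satisfies
\[
\lambda(\eta)=\lambda(\eta')+\delta\qquad\text{and}\qquad v(\eta)\le v(\eta')+d^d\delta.
\]
\end{prop}

\begin{proof}
Let $T=R[t]_{(\m,t)}$ and $Q=(f_1',\dots,f_d')T$.
The ring $T$ is Cohen--Macaulay of dimension $d+1$, and $f_1',\dots,f_d',t$ is a system of parameters.
Hence each $T/Q^{[q]}$ is Cohen--Macaulay of dimension one, and its associated primes are the minimal primes $P_0,\dots,P_r$ of $Q$.
None of them contains $t$.
Since $Q\subseteq\m T$ and $\dim T/\m T=1$, we may take $P_0=\m T$, so that $T_{P_0}=R'$.
Each $T_{P_i}$ is Cohen--Macaulay of dimension $d$, and $QT_{P_i}$ is a parameter ideal.
In particular, $J'$ is a parameter ideal.

Put $m_i=\ell(T/(P_i+tT))$, and note that $m_0=1$.
Suppose that we are given a $P_iT_{P_i}$-primary ideal $\bb^{(i)}\subseteq T_{P_i}$ for each $i$, and let $\bb=\bigcap_i(\bb^{(i)}\cap T)$.
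Then $t$ is a nonzerodivisor on the one-dimensional ring $T/\bb$.
The associativity formula for multiplicities gives
\begin{equation}\label{eq:assoc}
\ell(T/(\bb+tT))=\sum_{i=0}^rm_i\,\ell(T_{P_i}/\bb^{(i)}).
\end{equation}
For $\bb=Q$, this says that
\[
\delta=\sum_{i=1}^rm_i\,\mult(QT_{P_i})\ge0.
\]
We have $(J',u)=(J,u)R'$, and extension to $R'$ preserves colengths.
The equality $\lambda(\eta)=\lambda(\eta')+\delta$ therefore follows from \eqref{eq:lambda}.

To compare the volumes, let $\ba'\subseteq R'$ be an ideal that strongly annihilates $F^{e_0}\eta'$.
For $e\ge e_0$, define
\[
\bb_e=\bigl((\ba')^{q/q_0}\cap T\bigr)\cap\bigcap_{i=1}^r\bigl(Q^{dq}T_{P_i}\cap T\bigr),
\]
and let $\ba_e$ be the image of $\bb_e$ in $T/tT=R$.
It is an $\m$-primary ideal.
We have $\bb_e^p\subseteq\bb_{e+1}$, and hence $\ba_e^p\subseteq\ba_{e+1}$.

We claim that $u^q\bb_e\subseteq Q^{[q]}$.
This can be checked at the associated primes of $T/Q^{[q]}$.
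At $P_0$ it holds by the choice of $\ba'$ and \eqref{eq:ann}.
At the other primes it holds because $Q^{dq}\subseteq Q^{[q]}$.

Setting $t=0$, we get $u^q\ba_e\subseteq J^{[q]}$, that is, $\ba_eF^e\eta=0$, for all $e\ge e_0$.
Since $\ba_e^{q'}\subseteq\ba_{e+e'}$, the ideal $\ba_e$ strongly annihilates $F^e\eta$.
It also contains $\ba_{e_0}^{[q]}$, so Lemma \ref{lem:uniform} (1) applies with $\bc=\ba_{e_0}$.
Together with \eqref{eq:assoc}, it gives
\[
v(\eta)\le\liminf_{e\to\infty}\frac{\mult(\ba_e)}{q^d}
\le\lim_{e\to\infty}\frac{d!\,\ell(R/\ba_e)}{q^d}
=\frac{\mult(\ba')}{q_0^d}+d^d\sum_{i=1}^rm_i\,\mult(QT_{P_i}).
\]
The last sum is $\delta$, and we conclude by taking the infimum over $e_0$ and $\ba'$.
\end{proof}

\begin{lem}\label{lem:integral}
In Proposition \ref{prop:deform}, suppose that $k$ is infinite and $u\in\m$.
Then $h_1,\dots,h_d$ can be chosen so that $u$ is integral over $J'$.
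\end{lem}

\begin{proof}
The analytic spread of $(J,u)$ is $d$, so the $d+1$ elements $f_1,\dots,f_d,u$ are analytically dependent.
In other words, there is a form $G\in R[X_1,\dots,X_d,Y]$ of some degree $n$, with at least one unit coefficient, such that $G(f_1,\dots,f_d,u)=0$.
Since $k$ is infinite, there are $a_1,\dots,a_d\in R$ for which $G(-a_1,\dots,-a_d,1)$ is a unit.
Put $h_i=a_iu$.
Substituting $f_i=f_i'-ta_iu$ gives
\[
G(-ta_1,\dots,-ta_d,1)\,u^n+c_1u^{n-1}+\dots+c_n=0\quad\text{with }c_i\in(J')^i.
\]
The leading coefficient is a polynomial in $t$ whose value at $t=1$ is a unit of $R$.
It is therefore not in $\m R[t]$, and so it is a unit of $R'$.
\end{proof}

\subsection{Length versus volume}

We can now prove the main result of this section.

\begin{thm}\label{thm:classes}
With notation as in Situation \ref{setting}, every $\eta\in H^d_\m(R)$ satisfies $v(\eta)\le C_d\,\lambda(\eta)$.
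\end{thm}

\begin{proof}
Fix $d$ and $p$.
Call a real number $c\ge0$ \textit{admissible} if $v(\eta)\le c\lambda(\eta)$ for all rings $R$ as in Situation \ref{setting} and all $\eta\in H^d_\m(R)$.
By Proposition \ref{prop:deform} with $h_1=\dots=h_d=0$, it is enough to test this on rings with infinite residue field.
Lemma \ref{lem:basic} (2) and Proposition \ref{prop:lech} then show that $d^dd!/2$ is admissible.
In particular, $\lambda(\eta)=0$ implies $v(\eta)=0$, and there is a smallest admissible number $\gamma$.

Suppose that $\gamma>C_d$.
Choose $\epsilon>0$ with $C_d+2d^d\epsilon<\gamma$, and put
\[
\gamma'=\max\{C_d+2d^d\epsilon,\ \gamma-(\gamma-d^d)\epsilon\}<\gamma.
\]
We will reach a contradiction by showing that $\gamma'$ is admissible.

Let $R$ have infinite residue field, and let $\eta$ be a class with $\lambda(\eta)>0$.
By Proposition \ref{prop:lech} and Lemma \ref{lem:basic} (1), after replacing $\eta$ by a Frobenius iterate we may write $\eta=[u/f_1\cdots f_d]$, where $J=(f_1,\dots,f_d)$ satisfies
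\[
\mult(J)\le\Bigl(\frac{d!}{2}+\epsilon\Bigr)\lambda(\eta).
\]
If $u$ is a unit, then $\lambda(\eta)=\mult(J)$, and Lemma \ref{lem:basic} (2) gives $v(\eta)\le d^d\lambda(\eta)\le\gamma'\lambda(\eta)$.
Otherwise, choose $h_1,\dots,h_d$ as in Lemma \ref{lem:integral}, and let $J'$, $\eta'$ and $\delta$ be as in Proposition \ref{prop:deform}.

If $\delta\ge\epsilon\lambda(\eta)$, we apply the admissibility of $\gamma$ to $\eta'$ and obtain
\[
v(\eta)\le\gamma(\lambda(\eta)-\delta)+d^d\delta\le\bigl(\gamma-(\gamma-d^d)\epsilon\bigr)\lambda(\eta).
\]
If $\delta<\epsilon\lambda(\eta)$, we apply Lemma \ref{lem:basic} (3) to $\eta'$.
Since $\mult(J')\le\mult(J)$, we obtain
\[
v(\eta)\le(d-1)^d\,\mult(J)+d^d\delta\le(C_d+2d^d\epsilon)\lambda(\eta).
\]
In both cases $v(\eta)\le\gamma'\lambda(\eta)$, as required.
\end{proof}

\section{\texorpdfstring{$F$-signature versus $F$-volume}{F-signature versus F-volume}}

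In this section we apply Theorem \ref{thm:classes} to strongly $F$-regular pairs.

\begin{thm}\label{thm:charp}
Let $(R,\m)$ be an $F$-finite normal local domain of dimension $d\ge2$.
Let $\Delta$ be an effective $\Q$-Weil divisor such that $K_R+\Delta$ is $\Q$-Cartier and $(R,\Delta)$ is strongly $F$-regular. Then
\[
2^{d-1}d!\,s(R,\Delta)\le\Fvol(R,\Delta)\le C_d\,s(R,\Delta).
\]
\end{thm}

For the proof, we first approximate the ideals $I_e^\Delta$ by annihilators of classes in $H^d_\m(R)$.
The index of $K_R+\Delta$ is allowed to be divisible by $p$.

\begin{lem}\label{lem:approx}
In the setting of Theorem \ref{thm:charp}, there are an element $0\ne g\in R$, an $\m$-primary ideal $\bc$ and classes $\eta_e\in H^d_\m(R)$ such that
\[
\bc^{[qq']}\subseteq\Ann F^{e'}\eta_e\subseteq I_{e+e'}^\Delta\subseteq\Ann\bigl(g^{4q'}F^{e'}\eta_e\bigr)
\]
for all $e\ge1$ and $e'\ge0$.
\end{lem}

\begin{proof}
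Choose an effective canonical divisor $K$, and write $m(K+\Delta)=\Div g$ with $m\ge1$ and $g\in R$.
The module $E=H^d_\m(R(K))$ is an injective hull of the residue field.
The inclusion $R\subseteq R(K)$ has torsion cokernel, so it induces a surjection $H^d_\m(R)\to E$.
Let $\eta\in H^d_\m(R)$ be a preimage of a socle generator $\xi\in E$, and put $\bc=\Ann\eta$.

Set $B_e=\lceil(q-1)\Delta\rceil$ and $D_e=qK+B_e$.
A map from $R$ to a finitely generated module splits if and only if it is injective after tensoring with $E$.
Thus $r\in I_e^\Delta$ if and only if $\xi\otimes F^e_*r=0$ in $E\otimes_RF^e_*R(B_e)$.
The map
\[
R(K)\otimes_RF^e_*R(B_e)\to F^e_*R(D_e);\quad w\otimes F^e_*r\mapsto F^e_*(w^qr)
\]
is an isomorphism in codimension one.
It therefore identifies $E\otimes_RF^e_*R(B_e)$ with $F^e_*H^d_\m(R(D_e))$.
Consequently, $I_e^\Delta$ is the annihilator of the image of $F^e\eta$ under the natural map $H^d_\m(R)\to H^d_\m(R(D_e))$.

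Let $n_e=\lfloor(q-1)/m\rfloor$.
Both $K$ and the reduced support of $\Delta$ are bounded above by $\Div g$, so
\[
n_e\Div g\le(q-1)(K+\Delta)\le D_e\le(n_e+3)\Div g.
\]
This gives inclusions $R\subseteq g^{-n_e}R\subseteq R(D_e)\subseteq g^{-n_e-3}R$.
Following $F^e\eta$ along the induced maps on local cohomology, we obtain
\begin{equation}\label{eq:sandwich}
\Ann(g^{n_e}F^e\eta)\subseteq I_e^\Delta\subseteq\Ann(g^{n_e+3}F^e\eta).
\end{equation}

Put $\eta_e=g^{n_e}F^e\eta$.
Then $F^{e'}\eta_e=g^{q'n_e}F^{e+e'}\eta$ is annihilated by $\bc^{[qq']}$.
From $mn_e\le q-1$ and $m(n_e+1)\ge q$, we get
\[
q'n_e\le n_{e+e'}\quad\text{and}\quad n_{e+e'}+3\le q'n_e+4q'.
\]
The remaining inclusions now follow from \eqref{eq:sandwich} with $e+e'$ in place of $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charp}]
The ring $R$ is Cohen--Macaulay, so Section \ref{sec:classes} applies.
Let $g$, $\bc$ and $\eta_e$ be as in Lemma \ref{lem:approx}.
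By \eqref{eq:torsion} applied to $R/gR$, there is a constant $C$, independent of $e$ and $e'$, such that
\begin{equation}\label{eq:error}
\ell(R\cdot F^{e'}\eta_e)-\ell(R\cdot g^{4q'}F^{e'}\eta_e)
\le4q'\,\ell\bigl(R/(\bc^{[qq']},g)\bigr)\le Cq^{d-1}(q')^d.
\end{equation}

We begin with the second inequality.
By Lemma \ref{lem:approx} and \eqref{eq:error},
\[
\ell(R\cdot F^{e'}\eta_e)\le\ell(R/I_{e+e'}^\Delta)+Cq^{d-1}(q')^d.
\]
Letting $e'\to\infty$ gives $\lambda(\eta_e)\le q^ds(R,\Delta)+Cq^{d-1}$.

Suppose that $\ba$ strongly annihilates $F^{e_0}\eta_e$.
Then $\ba^{q'}\subseteq I_{e+e_0+e'}^\Delta$ for all $e'$, so $\fpt_\Delta(\ba)\le1/(qq_0)$ by Remark \ref{rem:fpt} (2).
Hence $\Fvol(R,\Delta)\le\mult(\ba)/(qq_0)^d$.
Taking the infimum over $e_0$ and $\ba$ and applying Theorem \ref{thm:classes}, we find that
\[
\Fvol(R,\Delta)\le\frac{v(\eta_e)}{q^d}\le C_d\frac{\lambda(\eta_e)}{q^d}\le C_d\Bigl(s(R,\Delta)+\frac Cq\Bigr).
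\]
It remains to let $e\to\infty$.

For the first inequality, let $\ba$ be any $\m$-primary ideal and let $c>\fpt_\Delta(\ba)$.
Put $W=R\cdot g^4\eta_e$ and $\bb=\ba^{\lceil cq/2\rceil}$.
By Remark \ref{rem:fpt} (1) and Lemma \ref{lem:approx}, we have $\bb^2\subseteq I_e^\Delta\subseteq\Ann W$.
Thus $\bb W$ lies in the annihilator of $\bb$ in $H^d_\m(R)$, which is the Matlis dual of $\omega/\bb\omega$.
Since $W$ is cyclic,
\[
\ell(W)=\ell(W/\bb W)+\ell(\bb W)\le\ell(R/\bb)+\ell(\omega/\bb\omega)
=\frac{2\,\mult(\ba)}{d!}\Bigl(\frac{cq}{2}\Bigr)^d+o(q^d).
\]
On the other hand, Lemma \ref{lem:approx} and \eqref{eq:error} with $e'=0$ give
\[
\ell(R/I_e^\Delta)\le\ell(R\cdot\eta_e)\le\ell(W)+Cq^{d-1}.
\]
Therefore $2^{d-1}d!\,s(R,\Delta)\le c^d\,\mult(\ba)$.
Now let $c$ decrease to $\fpt_\Delta(\ba)$ and take the infimum over $\ba$.
\end{proof}

\section{Bounds in equal characteristic zero}

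We return to the notation of Section \ref{sec:reduction} and prove the main result of the paper.

\begin{thm}\label{thm:char0}
Let $x$ be a closed point of a complex klt pair $(X,\Delta)$ of dimension $d\ge2$, and let $R=\sO_{X,x}$. Then
\[
\frac{\nvol(R,\Delta)}{C_d}\le s(R,\Delta)\le s^+(R,\Delta)\le\frac{\nvol(R,\Delta)}{2^{d-1}d!}.
\]
For $d=3$, the two denominators are $27$ and $24$.
\end{thm}

\begin{proof}
Fix $\epsilon>0$, and let $U$ and $p_0$ be as in Theorem \ref{thm:TT}.
Removing from $U$ the fibers over the primes $p\le p_0$ leaves a dense open subset.
After shrinking it, Theorem \ref{thm:charp} applies at each of its closed points $\mu$ and gives
\[
\frac{\nvol(R,\Delta)-\epsilon}{C_d}\le s(R_{\bar\mu},\Delta_{\bar\mu})\le\frac{\nvol(R,\Delta)+\epsilon}{2^{d-1}d!}.
\]
Since $\epsilon$ is arbitrary, the outer inequalities follow.
The middle one holds because any two dense open subsets of $\Spec A$ share a closed point.
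\end{proof}

\begin{eg}\label{eg:sharp}
Neither constant can be improved in dimension three.
\begin{enumerate}[label=(\arabic*)]
\item Let $R$ be the local ring of $\C^d/G$ at the origin, where $G\subseteq\mathrm{GL}_d(\C)$ is a finite group without pseudo-reflections.
Then $s(R)=1/|G|$ by \cite{WY04}, and $\nvol(R)=d^d/|G|$ by \cite{LiX20}.
So the lower bound is attained for $d\le3$.
\item Let $R$ be the local ring of $\{xy=zw\}\subseteq\C^4$ at the origin.
Then $s(R)=s^+(R)=2/3$ by \cite{WY04}, and $\nvol(R)=16$ (see \cite{LX19}).
So the upper bound is attained for $d=3$.
\end{enumerate}
\end{eg}

\begin{cor}\label{cor:pure}
Let $R\to S$ be a pure local $\C$-algebra homomorphism of normal local rings essentially of finite type over $\C$, where $R$ has residue field $\C$ and dimension $d\ge2$.
If $\Spec S$ is of klt type, then
\[
s(R)\ge\frac1{C_d}\sup_\Delta\nvol(R,\Delta)>0,
\]
where $\Delta$ runs through the boundaries for which $(\Spec R,\Delta)$ is klt.
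The constant is optimal for $d\le3$.
\end{cor}

\begin{proof}
By Zhuang's theorem \cite[Theorem 1.1]{Zhu24}, being of klt type descends along pure homomorphisms of rings essentially of finite type over $\C$.
Hence such a boundary $\Delta$ exists.
On each reduction we have $I_e^0\subseteq I_e^{\Delta_{\bar\mu}}$, so $s(R)\ge s(R,\Delta)$.
The inequality now follows from Theorem \ref{thm:char0}, and the optimality from Example \ref{eg:sharp} (1).
\end{proof}

\begin{rem}
Suppose instead that $R=\sO_{X,y}$ for a non-closed point $y$.
Choose a closed point $x\in\overline{\{y\}}$ at which $X$ is of klt type.
Since $F$-signature does not decrease under localization \cite{AL03}, we have $s(R)\ge s(\sO_{X,x})$.
Theorem \ref{thm:char0}, applied at $x$, thus gives an explicit positive lower bound in this case as well, provided that $\dim X\ge2$.
In the remaining cases $R$ is regular.
\end{rem}

The restriction $d\le3$ in our proof of Conjecture \ref{conj:Z} enters only through the inequality $\frac{d!}{2}(d-1)^d\le d^d$, which fails for $d\ge4$.
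We end with the statement that would remove it.

\begin{ques}
With notation as in Situation \ref{setting}, does $v(\eta)\le d^d\lambda(\eta)$ hold for every $\eta\in H^d_\m(R)$ when $d\ge4$?
If so, the proofs of Theorems \ref{thm:charp} and \ref{thm:char0} would give Conjecture \ref{conj:Z} in all dimensions.
\end{ques}

\end{document}
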